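\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{bbm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\edom}{edom}
\DeclareMathOperator{\edomst}{edom^{st}}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\rr}{\mathbbm r}
\newcommand{\mm}{\mathbbm m}
\newcommand{\kk}{\mathbbm k}
\newcommand{\ulx}{\boldsymbol{x}}
\newcommand*{\mat}[1]{\opm_{#1}(\kk)}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\rx}{\kk(\!\langle\ulx\rangle\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
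\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On extended domains of nc rational functions]{On extended domains of noncommutative rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $d$ be the size of a minimal linear representation of a noncommutative rational function. It is shown that on matrices of any size $n\ge d-1$ the domain of the function, its extended domain and the invertibility set of its minimal pencil are all equal, and that the determinant of the pencil is the exact denominator of the function. The bound $d-1$ is optimal for every $d\ge3$. Thus the singularities theorem of Kaliuzhnyi-Verbovetskyi and Vinnikov holds in its original form from size $d-1$ on, without passing to stable extended domains. The result applies to all matrix-valued noncommutative rational functions over any infinite field.
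\end{abstract}

\maketitle

\section{Introduction}

A noncommutative rational function is an element of the free skew field \cite{Ami,Coh}, or more concretely a class of formal rational expressions that agree on tuples of square matrices \cite{KVV1}. There are two natural ways to say where such a function is regular. Its {\it domain} consists of the tuples at which at least one of its infinitely many expressions can be evaluated. Its {\it extended domain} is found one matrix size at a time, by evaluating a single expression on generic matrices and cancelling common factors in the resulting commutative fractions. The first set is the one used in free analysis, while the second is the one seen by classical algebraic geometry and function theory.

The singularities theorem of Kaliuzhnyi-Verbovetskyi and Vinnikov \cite[Theorem 3.1]{KVV} asserted that for a function regular at the origin, the extended domain is the invertibility set of the pencil in a minimal realization. Vol\v{c}i\v{c} \cite{Vol} found a counterexample and repaired the statement by means of the {\it stable extended domain}, which consists of those $X$ for which all of $X$, $X\oplus X$, $X\oplus X\oplus X,\dots$ lie in the extended domain. He proved that for a function regular at a scalar point, this set equals both the domain and the invertibility set of the minimal pencil \cite[Theorem 3.10]{Vol}. Stable extended domains of arbitrary functions were described in \cite{Vol1}. Porat and Vinnikov \cite{PV1,PV2} then removed the scalar point altogether: the domain of every noncommutative rational function equals its stable extended domain and is described by a minimal realization. These theorems involve infinitely many matrix sizes at once, and they do not identify the extended domain at any given size.

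This paper determines the range of sizes in which stabilization is unnecessary. After reviewing domains in Subsection \ref{ss:dom} and the linear representations of Cohn and Reutenauer \cite{CR} in Subsection \ref{ss:rep}, we prove the following in Theorem \ref{t:main}.

{\it Let $\rr$ be a noncommutative rational function with a minimal linear representation $\cc^tL^{-1}\bb$ of size $d$. On matrices of any size $n\ge d-1$, the domain of $\rr$, the extended domain of $\rr$ and the invertibility set of $L$ coincide. Moreover, on generic $n\times n$ matrices $\det L$ is the least common denominator of the minors of $\rr$.}

Here $\rr$ may be matrix-valued, it need not be regular at a scalar point, and the characteristic is arbitrary. If $\rr$ is regular at a scalar point, then $d$ is the size of its usual minimal realization. The equality of the domain and the stable extended domain follows at once, now with a single explicit ampliation in place of infinitely many (Corollary \ref{c:ampl}). Theorem \ref{t:sharp} shows that the range of sizes cannot be enlarged.

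{\it For every $d\ge3$ there is a noncommutative rational function, regular at a scalar point and with a minimal realization of size $d$, whose extended domain is strictly larger than its domain at every size $n\le d-2$.}

The main step is Proposition \ref{p:rect}, which concerns evaluations of a pencil on $n\times(n+1)$ matrices. It is a rectangular counterpart of the theorem of Derksen and Makam \cite{DM} on square evaluations, although its proof is different from theirs. We do not use the irreducibility of determinants of irreducible pencils at large sizes \cite{HKV}. Finally, Example \ref{ex:comm} shows that the commutative version of the singularities theorem in \cite{KVV} fails as well.

\section{Domains, linear representations and expanding pencils}

In this section we fix the terminology and extract from minimality the one property of a pencil that will be needed later.

\subsection{Three notions of a domain}\label{ss:dom}

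Let $\kk$ be an infinite field and $\ulx=(x_1,\dots,x_g)$ a tuple of noncommuting variables. We follow \cite{KVV1,Vol}. A {\bf noncommutative (nc) rational expression} $r$ is built from $\kk$ and $\ulx$ by sums, products and inverses, and $\dom_n r$ is the Zariski open set of those $X\in\mat{n}^g$ at which every inverse in $r$ exists. Among the expressions defined at some point, two are identified if they agree wherever both are defined. The resulting classes are the {\bf nc rational functions}, and they form the free skew field $\rx$. For $\rr\in\rx$ let $\dom_n\rr=\bigcup_{r\in\rr}\dom_n r$. The {\bf domain} of $\rr$ is $\dom\rr=\bigcup_n\dom_n\rr$.

Let $\Xi=(\Xi_1,\dots,\Xi_g)$ be a tuple of $n\times n$ generic matrices, so that their entries are independent commuting variables. If $r\in\rr$ and $\dom_n r\neq\emptyset$, then $\rr[n]=r(\Xi)$ is a matrix over $\kk(\Xi)$ that does not depend on the choice of $r$. We write $\edom_n\rr$ for the set of points in $\mat{n}^g$ at which the least common denominator of the entries of $\rr[n]$ does not vanish. If $\dom_n\rr=\emptyset$, we put $\edom_n\rr=\emptyset$. The {\bf extended domain} and the {\bf stable extended domain} of $\rr$ are
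$$\edom\rr=\bigcup_n\edom_n\rr,\qquad
\edomst\rr=\{X\colon I_\ell\otimes X\in\edom\rr\text{ for all }\ell\in\N\}.$$
For a matrix $\rr$ over $\rx$, each of the three domains is the intersection of the corresponding domains of the entries, and $\rr[n]$ is formed blockwise. An expression defined at $X$ is also defined at $I_\ell\otimes X$, so
\begin{equation}\label{e:incl}
\dom\rr\subseteq\edomst\rr\subseteq\edom\rr.
\end{equation}

The next lemma is \cite[Lemma 3.9]{Vol}. We recall its proof since the characteristic is assumed to be zero there.

\begin{lem}\label{l:inv}
Let $\mm$ be a square matrix over $\rx$ and $X\in\dom\mm$. If $\mm(X)$ is invertible, then $\mm$ is invertible and $X\in\dom\mm^{-1}$.
\end{lem}

\begin{proof}
The functions whose domain contains $X$ form a ring $\cO_X$. Evaluation at $X$ is a homomorphism on $\cO_X$, and an element with an invertible value is a unit of $\cO_X$. Choose a univariate polynomial $f$ over $\kk$ with $f(\mm(X))\mm(X)=I$. In Gaussian elimination applied to $f(\mm)\mm$, every pivot has value $I$ at $X$. Hence $f(\mm)\mm=\mm f(\mm)$ is invertible over $\cO_X$, and so is $\mm$.
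\end{proof}

\subsection{Linear representations}\label{ss:rep}

A {\bf pencil} is a matrix $L=A_0+\sum_{j=1}^gA_jx_j$ with $A_j\in\kk^{p\times q}$. Its transpose is $L^t=A_0^t+\sum_jA_j^tx_j$, and its value at $X\in\mat{n}^g$ is $L(X)=A_0\otimes I+\sum_jA_j\otimes X_j$. If $L$ is square, let
$$\cD_n(L)=\{X\in\mat{n}^g\colon\det L(X)\neq0\},\qquad \cD(L)=\bigcup_n\cD_n(L).$$
A square pencil is {\bf full} if it is invertible over $\rx$. Finitely many nc rational functions always have a common point in their domains, so a full pencil satisfies $\cD(L)\neq\emptyset$. We use the following quantitative form of this fact.

\begin{thm}[{\cite[Theorem 1.8]{DM}}]\label{t:dm}
If $L$ is a $d\times d$ pencil with $\cD(L)\neq\emptyset$, then $\cD_n(L)\neq\emptyset$ for every $n\in\N$ with $n\ge d-1$.
\end{thm}

In \cite{DM} this is stated for $d\ge2$ and for $\sum_{j=0}^gA_j\otimes X_j$. The version above follows by taking $X_0$ invertible and multiplying by $I\otimes X_0^{-1}$; the case $d=1$ is trivial.

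A {\bf linear representation} of size $d$ of a matrix $\rr$ over $\rx$ is a triple $(\cc,L,\bb)$, where $L$ is a full $d\times d$ pencil and $\bb,\cc$ are matrices over $\kk$ such that $\rr=\cc^tL^{-1}\bb$. Every element of $\rx$ has one \cite{CR}, and by taking direct sums so does every matrix over $\rx$. A linear representation is {\bf minimal} if its size is as small as possible. By Lemma \ref{l:inv},
\begin{equation}\label{e:val}
\cD(L)\subseteq\dom\rr\qquad\text{and}\qquad
\rr(X)=(\cc^t\otimes I)L(X)^{-1}(\bb\otimes I)\quad\text{for }X\in\cD(L).
\end{equation}
In particular, $\rr[n]=(\cc^t\otimes I)L(\Xi)^{-1}(\bb\otimes I)$ whenever $\cD_n(L)\neq\emptyset$.

\subsection{Expanding pencils}

The following condition plays the role of observability and controllability.

\begin{defn}
A $p\times q$ pencil $A_0+\sum_jA_jx_j$ is {\bf expanding} if
$$\dim(A_0V+A_1V+\dots+A_gV)>\dim V$$
for every nonzero subspace $V\subseteq\kk^q$.
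\end{defn}

\begin{lem}\label{l:min}
Let $(\cc,L,\bb)$ be a minimal linear representation of size $d$ of a nonzero matrix $\rr$ over $\rx$. Let the columns of $Q$ and $Q'$ be bases of $\ker\cc^t$ and $\ker\bb^t$, respectively. Then the pencils $LQ$ and $L^tQ'$ are expanding and have at most $d-1$ columns.
\end{lem}

\begin{proof}
The bound on the number of columns holds because $\bb,\cc\neq0$. Suppose that a nonzero subspace $V\subseteq\ker\cc^t$ satisfies $\dim\sum_jA_jV\le\dim V$. Then there are $P,R\in\GL_d(\kk)$ with
$$PLR=\begin{pmatrix}L_1&*\\0&L_2\end{pmatrix},\qquad
\cc^tR=\begin{pmatrix}\cc_1^t&\cc_2^t\end{pmatrix},\qquad
P\bb=\begin{pmatrix}\bb_1\\ \bb_2\end{pmatrix},$$
where $L_1$ is square of size $\dim V$ and $\cc_1=0$. Since $L$ is invertible over a skew field, so are $L_1$ and $L_2$. Thus $\rr=\cc_2^tL_2^{-1}\bb_2$, contrary to minimality. Likewise, a nonzero subspace $V\subseteq\ker\bb^t$ with $\dim\sum_jA_j^tV\le\dim V$ gives such a decomposition with $L_2$ of size $\dim V$ and $\bb_2=0$. Then $\rr=\cc_1^tL_1^{-1}\bb_1$, again a contradiction.
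\end{proof}

\section{Main results}

In this section we show that an expanding pencil with $q$ columns cannot lose rank along a hypersurface of $n\times n$ matrices once $n\ge q$. This yields the description of extended domains in Theorem \ref{t:main}, whose optimality is the content of Theorem \ref{t:sharp}.

\subsection{Covariants of generic matrices}

Fix $n\in\N$. Let $\Omega=(\Omega_0,\dots,\Omega_g)$ be generic $n\times n$ matrices, let $z=(z_0,\dots,z_g)$ be generic $n\times1$ columns in new variables, and put
$$K=\kk(\Omega),\qquad E=K(z).$$
Each $S\in\GL_n(\kk)$ defines an automorphism $\sigma_S$ of $E$ by $(\sigma_Sf)(\Omega,z)=f(S\Omega S^{-1},Sz)$. We apply it to matrices entrywise, and call a matrix {\bf invariant} if it is fixed by every $\sigma_S$.

\begin{lem}\label{l:deg}
Let $\rho\colon\GL_n(\kk)\to\GL_N(\kk)$ be a representation whose entries are homogeneous polynomials of degree $e\ge0$. Let $P\in\kk[\Omega,z]^N$ be a nonzero vector whose entries have no nonconstant common divisor and are homogeneous of degree $m$ in $z$. If $\sigma_SP\in E\cdot\rho(S)P$ for all $S\in\GL_n(\kk)$, then $n$ divides $m-e$.
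\end{lem}

\begin{proof}
Neither the entries of $\sigma_SP$ nor those of $\rho(S)P$ have a nonconstant common divisor. Therefore
$$P(S\Omega S^{-1},Sz)=\chi(S)\rho(S)P(\Omega,z)$$
for some $\chi(S)\in\kk\setminus\{0\}$. This identity shows that $\chi$ is multiplicative. Evaluating it at a $\kk$-point where $P\neq0$ shows that $\chi$ is a polynomial in the entries of $S$ and $(\det S)^{-1}$. Hence $\chi=\det^a$ for an integer $a$. Taking $S=\lambda I$ gives $\lambda^m=\lambda^{an+e}$ for all nonzero $\lambda\in\kk$, so $m-e=an$.
\end{proof}

Part (1) of the next lemma is a form of Amitsur's theorem that generic matrices generate a division algebra, which also underlies the regularity lemma of \cite{IQS}. Part (2) is the source of the bound in our main theorem.

\begin{lem}\label{l:cov}
\leavevmode
\begin{enumerate}
\item If $h\in\opm_n(K)$ satisfies $\sigma_Sh=ShS^{-1}$ for all $S$, then $h$ is zero or invertible.
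\item Let $\Phi$ be a matrix with $q$ columns whose entries are linear forms in $z$ with coefficients in $K$. If $\Phi$ has rank less than $n$ and $\ker\Phi\subseteq E^q$ is preserved by every $\sigma_S$, then $\ker\Phi$ has a basis of invariant vectors in $K^q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $h$ have rank $e$, and let $P\in\bigwedge^eK^n$ be the Pl\"ucker vector of its column space, scaled to have polynomial entries without a common divisor. Both $\sigma_SP$ and $(\bigwedge^eS)P$ are Pl\"ucker vectors of the column space of $ShS^{-1}$. Lemma \ref{l:deg} with $m=0$ shows that $n$ divides $e$.

(2) Let $\Phi$ have rank $k<n$. The row space of $\Phi$ is the annihilator of $\ker\Phi$, so it is preserved by every $\sigma_S$. Its Pl\"ucker coordinates are the $k\times k$ minors of $k$ independent rows of $\Phi$, and these are homogeneous of degree $k$ in $z$. Clear the denominators, which lie in $\kk[\Omega]$, and divide by the greatest common divisor. The result is a vector $P$ over $\kk[\Omega,z]$ that is homogeneous of some degree $m\le k<n$ in $z$, and $\sigma_SP\in E\cdot P$ for all $S$. By Lemma \ref{l:deg} for the trivial representation, $n$ divides $m$. Thus $m=0$, so the row space and the kernel of $\Phi$ are defined over $K$. The reduced echelon basis of $\ker\Phi$ then lies in $K^q$, and it is invariant because it is unique.
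\end{proof}

\subsection{Rectangular evaluations of expanding pencils}

For a pencil $M=A_0+\sum_jA_jx_j$ and a tuple $Y=(Y_0,\dots,Y_g)$ of rectangular matrices of the same format, write
$$M\ev{Y}=\sum_{j=0}^gA_j\otimes Y_j.$$
Thus $M(X)=M\ev{I,X_1,\dots,X_g}$. A matrix is called injective if it has full column rank.

\begin{prop}\label{p:rect}
Let $M$ be an expanding $p\times q$ pencil and $n\ge q$. Assume that $M(\Xi)$ is injective for the $n\times n$ generic matrices $\Xi$. Then $M\ev{Y}$ is injective for some tuple $Y$ of $n\times(n+1)$ matrices over $\kk$.
\end{prop}

\begin{proof}
The matrix $M\ev{\Omega}$ is injective since it specializes to $M(\Xi)$. Let $\Pi$ be a matrix over $K$ whose kernel is the column space of $M\ev{\Omega}$, and put
$$\Phi=\Pi\,M\ev{z},\qquad U=\ker\Phi\subseteq E^q.$$
So $u\in U$ if and only if $M\ev{z}u$ lies in the column space of $M\ev{\Omega}$. Up to the order of its columns, the value of $M$ at the generic $n\times(n+1)$ matrices $(\Omega_j\ z_j)$ is $(M\ev{\Omega}\ \ M\ev{z})$. As $\kk$ is infinite, it therefore suffices to prove that $U=0$. Suppose that $\kappa=\dim U>0$.

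{\it Step 1: $U$ does not depend on $z$.} We have
\begin{equation}\label{e:equiv}
\sigma_SM\ev{\Omega}=(I\otimes S)M\ev{\Omega}(I\otimes S^{-1}),\qquad
\sigma_SM\ev{z}=(I\otimes S)M\ev{z},
\end{equation}
so $U$ is preserved by every $\sigma_S$. The rank of $\Phi$ is $q-\kappa<n$. By Lemma \ref{l:cov}(2), $U$ has an invariant basis $v_1,\dots,v_\kappa\in K^q$. Complete it with standard basis vectors to an invariant basis $v_1,\dots,v_q$ of $K^q$, and let $V$ be the $K$-span of $v_1,\dots,v_\kappa$. For $u\in V$ we have
$$0=\Phi u=\sum_{j=0}^g\Pi(A_ju\otimes I)z_j.$$
Comparing the coefficients of the variables in $z$ and extending by linearity gives
\begin{equation}\label{e:kill}
\Pi(A_ju\otimes I)=0\qquad\text{for all }u\in U\text{ and }0\le j\le g.
\end{equation}

Now fix $v\in\{v_1,\dots,v_\kappa\}$ and $0\le j\le g$. By \eqref{e:kill} and the injectivity of $M\ev{\Omega}$, there are unique $h_1,\dots,h_q\in\opm_n(K)$ such that
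\begin{equation}\label{e:h}
M\ev{\Omega}\,h=A_jv\otimes I,\qquad\text{where }h=\sum_{i=1}^qv_i\otimes h_i.
\end{equation}
Applying $\sigma_S$ and using \eqref{e:equiv}, we see that the matrices $S^{-1}(\sigma_Sh_i)S$ also solve \eqref{e:h}. Hence $\sigma_Sh_i=Sh_iS^{-1}$, and each $h_i$ is zero or invertible by Lemma \ref{l:cov}(1).

{\it Step 2: $h_i=0$ for $i>\kappa$.} For a row $\beta\in E^{1\times n}$ consider the derivation
$$\partial_\beta\colon K\to E,\qquad
\partial_\beta=\sum_{k=0}^g\sum_{a,b=1}^n(z_k)_a\,\beta_b\,\frac{\partial}{\partial(\Omega_k)_{ab}}.$$
It satisfies $\partial_\beta\Omega_k=z_k\beta$ for all $k$. The map $\beta\mapsto\partial_\beta v+U$ from $E^{1\times n}$ to $E^q/U$ is $E$-linear, and $\dim E^q/U=q-\kappa<n$. We can therefore choose $\beta\neq0$ with $\partial_\beta v\in U$. Differentiating the first equation in \eqref{e:h} yields
$$\sum_{i=1}^q\big(M\ev{z}v_i\big)(\beta h_i)+M\ev{\Omega}\,\partial_\beta h=A_j(\partial_\beta v)\otimes I.$$
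Multiply by $\Pi$ on the left. The second term vanishes by the choice of $\Pi$, and the right-hand side vanishes by \eqref{e:kill}. Since $\Phi v_i=0$ for $i\le\kappa$, we are left with
$$\sum_{i>\kappa}(\Phi v_i)(\beta h_i)=0.$$
The columns $\Phi v_{\kappa+1},\dots,\Phi v_q$ are linearly independent over $E$, so $\beta h_i=0$ for all $i>\kappa$. These $h_i$ are thus singular, and hence zero.

{\it Step 3: $V$ is not expanded.} By Step 2 and \eqref{e:h}, the space $A_jv\otimes K^n$ is contained in $M\ev{\Omega}(V\otimes K^n)$. This holds for all $j$ and all $v\in\{v_1,\dots,v_\kappa\}$. Therefore
$$\Big(\sum_{j=0}^gA_jV\Big)\otimes K^n\subseteq M\ev{\Omega}(V\otimes K^n),$$
and so $\dim_K\sum_jA_jV\le\kappa$. Choose a $\kk$-point at which $v_1,\dots,v_\kappa$ are defined and linearly independent, and let $V_0\subseteq\kk^q$ be the span of their values. The rank of a matrix does not increase under specialization, so $\dim\sum_jA_jV_0\le\kappa=\dim V_0$. This is impossible because $M$ is expanding.
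\end{proof}

A single injective evaluation with one extra column is enough to control all square evaluations in codimension one.

\begin{prop}\label{p:coprime}
Under the assumptions of Proposition \ref{p:rect}, the maximal minors of $M(\Xi)$ have no nonconstant common divisor in $\kk[\Xi]$.
\end{prop}

\begin{proof}
Let $\overline{\kk}$ be the algebraic closure of $\kk$, and let $Z$ be the set of tuples $T\in\opm_n(\overline{\kk})^{g+1}$ for which $M\ev{T}$ is not injective. It is a proper Zariski closed cone. Suppose that a nonconstant polynomial $\theta$ divides all maximal minors of $M(\Xi)$. Since $M\ev{S,SX_1,\dots,SX_g}=(I\otimes S)M(X)$, the cone $Z$ contains
$$\{(S,SX_1,\dots,SX_g)\colon S\in\GL_n(\overline{\kk}),\ \theta(X)=0\},$$
which has codimension one. Hence some irreducible component of $Z$ is the zero set of a nonconstant homogeneous polynomial $\phi$.

Let $Y$ be as in Proposition \ref{p:rect}. If $J$ is an $(n+1)\times n$ matrix over $\overline{\kk}$ of rank $n$, then $M\ev{Y_0J,\dots,Y_gJ}=M\ev{Y}(I\otimes J)$ is injective. So the polynomial $J\mapsto\phi(Y_0J,\dots,Y_gJ)$ can vanish only at matrices of rank less than $n$. These form a set of codimension two, and therefore this polynomial is a nonzero constant. But it vanishes at $J=0$, a contradiction.
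\end{proof}

\subsection{The singularities theorem at a fixed size}

We can now prove the main result. The passage from coprimeness to the absence of cancellation is the classical B\'ezout argument of linear systems theory \cite{Ros}, carried out locally. Denominators are understood up to a nonzero scalar.

\begin{thm}\label{t:main}
Let $(\cc,L,\bb)$ be a minimal linear representation of size $d$ of a nonzero matrix $\rr$ over $\rx$. For every $n\in\N$ with $n\ge d-1$,
$$\dom_n\rr=\edom_n\rr=\cD_n(L).$$
Moreover, the entries of $\rr[n]$ and the entries of $L(\Xi)^{-1}$ have the same least common denominator, and the least common denominator of the minors of all orders of $\rr[n]$ is $\det L(\Xi)$.
\end{thm}

\begin{proof}
Write $\Lambda=L(\Xi)$, $B=\bb\otimes I$ and $C=\cc^t\otimes I$. By Theorem \ref{t:dm} the matrix $\Lambda$ is invertible over $\kk(\Xi)$, and $\rr[n]=C\Lambda^{-1}B$. Let $\theta\in\kk[\Xi]$ be irreducible and let $\cO$ be the localization of $\kk[\Xi]$ at $(\theta)$.

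Let $Q$ be as in Lemma \ref{l:min}. The pencil $LQ$ is expanding, it has at most $n$ columns, and $(LQ)(\Xi)=\Lambda(Q\otimes I)$ is injective. By Proposition \ref{p:coprime}, $\Lambda(Q\otimes I)$ remains injective over the residue field of $\cO$. Over this field the kernel of $C$ is the column space of $Q\otimes I$, so $\Lambda$ and $C$ have no common nonzero kernel vector there. (If $\ker\cc^t=0$, this is obvious.) Thus some maximal minor of $\left(\begin{smallmatrix}\Lambda\\C\end{smallmatrix}\right)$ is a unit of $\cO$. The same reasoning applies to $\Lambda^t=L^t(\Xi_1^t,\dots,\Xi_g^t)$ and $B^t$, with $L^tQ'$ in place of $LQ$. Consequently there are matrices $U_1,U_2,W_1,W_2$ over $\cO$ with
$$U_1\Lambda+U_2C=I,\qquad \Lambda W_1+BW_2=I.$$
Multiplying $\Lambda^{-1}$ by the first identity on the left and by the second on the right gives
\begin{equation}\label{e:bez}
\Lambda^{-1}=U_2\,\rr[n]\,W_2+\big(U_1\Lambda W_1+U_1BW_2+U_2CW_1\big).
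\end{equation}

For a matrix $R$ over $\kk(\Xi)$ let $\cM_k(R)$ be the $\cO$-module generated by $1$ and the minors of $R$ of order at most $k$. It equals $\theta^{-a}\cO$, where $\theta^a$ is the exact power of $\theta$ in the least common denominator of these minors. If $U,W,N$ are matrices over $\cO$, then $\cM_k(URW+N)\subseteq\cM_k(R)$ by the Laplace and Cauchy--Binet formulas. Hence \eqref{e:bez} and $\rr[n]=C\Lambda^{-1}B$ imply $\cM_k(\rr[n])=\cM_k(\Lambda^{-1})$. As $\theta$ was arbitrary, for each $k$ the minors of order at most $k$ of $\rr[n]$ and of $\Lambda^{-1}$ have the same least common denominator.

The case $k=1$ is the claim about entries. By Jacobi's formula every minor of $\Lambda^{-1}$ is a polynomial divided by $\det\Lambda$, and $1/\det\Lambda$ is itself a minor. This proves the claim about minors.

Finally, let $\delta$ be the least common denominator of the entries of $\Lambda^{-1}$. Then $\delta$ divides $\det\Lambda$, and $\det\Lambda$ divides $\delta^{dn}$. So $\edom_n\rr=\cD_n(L)$, and $\cD_n(L)\subseteq\dom_n\rr\subseteq\edom_n\rr$ by \eqref{e:val} and \eqref{e:incl}.
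\end{proof}

\begin{cor}\label{c:ampl}
Let $\rr$, $L$ and $d$ be as in Theorem \ref{t:main}. If $X\in\mat{m}^g$ and $\ell\in\N$ satisfies $\ell m\ge d-1$, then
$$X\in\dom\rr\iff I_\ell\otimes X\in\edom\rr\iff\det L(X)\neq0.$$
In particular, $\dom\rr=\edomst\rr=\cD(L)$.
\end{cor}

\begin{proof}
The first condition implies the second by \eqref{e:incl}. The second implies the third by Theorem \ref{t:main}, because $\det L(I_\ell\otimes X)=(\det L(X))^\ell$. The third implies the first by \eqref{e:val}. The last assertion now follows from \eqref{e:incl}.
\end{proof}

\begin{rem}
The last assertion of Corollary \ref{c:ampl} recovers \cite[Theorem 3.10]{Vol} and the equality $\dom\rr=\edomst\rr$ of \cite{PV2}. To compare the settings, let $\alpha\in\dom_1\rr$. Then $L(\alpha)$ is invertible, and $L(\alpha)^{-1}L(\ulx+\alpha)$ is the monic pencil of a realization of $\rr(\ulx+\alpha)$ of size $d$. Conversely, a realization of $\rr(\ulx+\alpha)$ becomes a linear representation of $\rr$ after shifting back. So minimal realizations about $\alpha$ are minimal linear representations, and $\cD(L)$ is the set denoted $\cD(\rr;\alpha)$ in \cite{Vol}. For instance, the counterexample $(1-x_1)x_2(1-x_1)^{-1}$ in \cite[Example 2.1]{Vol} has $d=3$, so $n=1$ is the only size at which its two domains differ.
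\end{rem}

Over the complex numbers, Theorem \ref{t:main} says that a function has no removable singularities at sizes $n\ge d-1$.

\begin{cor}
Let $\kk=\C$, and let $\rr$ and $n$ be as in Theorem \ref{t:main}. A point $X\in\opm_n(\C)^g$ belongs to $\dom\rr$ if and only if $\rr$ is bounded on the intersection of $\dom_n\rr$ with some Euclidean neighborhood of $X$.
\end{cor}

\begin{proof}
Necessity is clear. If $X\notin\dom_n\rr=\edom_n\rr$, then some entry of $\rr[n]$ is a reduced fraction $a/b$ with $b(X)=0$. Since $a$ and $b$ are coprime, every neighborhood of $X$ contains a point where $b=0$ and $a\neq0$. Near such a point $a/b$ is unbounded on the dense set $\dom_n\rr$.
\end{proof}

\subsection{Optimality of the bound}

For $k,s\in\N$ let $\rr_{k,s}$ be the nc rational function in the $k+1$ variables $x,y_1,\dots,y_k$ given by the expression
$$r=\left(\sum_{i=0}^{s-1}\sum_{a=1}^k y_1^iy_a\,x^{-1}\,y_ay_1^i\right)^{-1}.$$

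\begin{thm}\label{t:sharp}
The function $\rr_{k,s}$ is regular at a scalar point, has a linear representation of size $(k+2)s-1$, and satisfies
$$\dom_n\rr_{k,s}\neq\edom_n\rr_{k,s}\qquad\text{for all }n<ks.$$
In particular, for $d\ge3$ the function $\rr_{d-1,1}$ has a minimal linear representation of size $d$, and its domain differs from its extended domain at every size $n\le d-2$.
\end{thm}

\begin{proof}
Write $\rr=\rr_{k,s}$ and $m=ks$. For $n\times n$ matrices $X,Y_1,\dots,Y_k$ put
$$N(X,Y)=\sum_{i=0}^{s-1}\sum_{a=1}^kY_1^iY_a\adj(X)Y_aY_1^i.$$
Then $r(X,Y)=\det X\cdot N(X,Y)^{-1}$ whenever $X$ and $N(X,Y)$ are invertible.

Let $n\le m$, and let $C$ be the cyclic shift $Ce_i=e_{i+1}$ on $\kk^n$, with indices modulo $n$. For $\lambda\in\kk$ define a point $P_n$ by
$$X=\diag(0,1,\dots,1),\qquad Y_a=(\lambda C)^{1+(a-1)s}.$$
Here $\adj X=e_1e_1^t$, and the exponents $1+i+(a-1)s$ run through $1,\dots,m$. Hence
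$$N(P_n)=\sum_{l=1}^m\lambda^{2l}e_{1+l}e_{1-l}^t.$$
As $n\le m$, every row and every column of this matrix contains exactly one nonzero polynomial in $\lambda$. Fix $\lambda$ so that $N(P_n)$ is invertible. It follows that at size $n$ the polynomial $\det N$ is nonzero and not divisible by the irreducible polynomial $\det X$. Thus $\dom_nr\neq\emptyset$, the matrix $\rr[n]$ is given by $\det X\cdot N^{-1}$, and $P_n\in\edom_n\rr$. Moreover, $\det X$ divides the numerator of every entry of $\rr[n]$ in reduced form. For $n=m$ this gives
\begin{equation}\label{e:van}
\rr(X,Y)=0\qquad\text{for all }(X,Y)\in\dom_m\rr\text{ with }\det X=0.
\end{equation}

Choose $\alpha\in\dom_1r$; then $\rr(\alpha)\neq0$ because $r$ is an inverse. Suppose that $P_n\in\dom\rr$ for some $n<m$. By Corollary \ref{c:ampl} and \eqref{e:val}, the point $P_n\oplus(I_{m-n}\otimes\alpha)$ lies in $\dom_m\rr$, and the value of $\rr$ there is $\rr(P_n)\oplus\rr(\alpha)I_{m-n}\neq0$. The first matrix of this point is singular, which contradicts \eqref{e:van}. So $P_n\in\edom_n\rr\setminus\dom_n\rr$ for all $n<m$.

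Next consider the following linear system over the free skew field:
\begin{align*}
p_i&=y_1p_{i-1}&&(0<i<s),\\
xu_{ia}&=y_ap_i&&(0\le i<s,\ 1\le a\le k),\\
w_i&=\textstyle\sum_ay_au_{ia}+y_1w_{i+1}&&(0\le i<s).
\end{align*}
Here $w_0=1$ and $w_s=0$, and the unknowns are $p_0,\dots,p_{s-1}$, the $u_{ia}$, and $w_1,\dots,w_{s-1}$. The coefficient matrix is a square pencil of size $(k+2)s-1$. All unknowns are determined by $p_0$, and the remaining equation reads $\rr^{-1}p_0=1$. So the system has a unique solution, its pencil is full, and $p_0=\rr$. This is the required linear representation.

For $k=d-1$ and $s=1$ this representation has size $d$. It is minimal, since a smaller one would give $\dom_{d-2}\rr=\edom_{d-2}\rr$ by Theorem \ref{t:main}.
\end{proof}

\begin{rem}
The extremal function $\rr_{d-1,1}$ involves $d$ variables. For a fixed number $g\ge2$ of variables, the functions $\rr_{g-1,s}$ have minimal representations of arbitrarily large size $d$, and their two domains differ at all sizes $n<\frac{g-1}{g+1}(d+1)$. Thus a bound linear in $d$ is necessary already in two variables. We have not determined the best constant for a fixed $g$, and we do not claim that the bound on $\ell$ in Corollary \ref{c:ampl} is optimal.
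\end{rem}

In \cite{KVV} the singularities theorem is also applied to commutative rational functions regular at the origin. The conclusion there is that the singularities of such a function are those of the resolvent $(I-\sum_jA_jx_j)^{-1}$ in any Fornasini--Marchesini realization $D+C(I-\sum_jA_jx_j)^{-1}\sum_jB_jx_j$ of minimal state space dimension. This concerns the size $n=1$, and the cancellation behind Theorem \ref{t:sharp} gives a counterexample.

\begin{exa}\label{ex:comm}
In commuting variables $x,y_1,y_2,w_1,w_2$ let
$$L=\begin{pmatrix}1&y_1&y_2\\w_1&1-x&0\\w_2&0&1-x\end{pmatrix},\qquad
\psi=1-x-y_1w_1-y_2w_2,\qquad f=\frac{1-x}{\psi}.$$
Then $\det L=(1-x)\psi$, and $f=1+e_1^tL^{-1}(I-L)e_1$ is a Fornasini--Marchesini realization of dimension $3$. This dimension is minimal. Indeed, $\psi$ divides the determinant of the pencil in any realization of $f$. A realization of dimension at most $2$ would therefore express $x_0(x_0-x)-y_1w_1-y_2w_2$ as the determinant of a $2\times2$ matrix of linear forms. This is impossible, because a nondegenerate quadratic form in six variables is not a function of four linear forms. Nevertheless, at the point $x=y_1=w_1=1$, $y_2=w_2=0$ we have $\det L=0$ and $\psi=-1$. So the resolvent $L^{-1}$ is singular at a point where $f$ is regular.
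\end{exa}

\begin{thebibliography}{K-VV12}

\bibitem[Ami66]{Ami}
S. A. Amitsur:
{\it Rational identities and applications to algebra and geometry},
J. Algebra 3 (1966) 304--359.

\bibitem[Coh95]{Coh}
P. M. Cohn:
{\it Skew fields. Theory of general division rings},
Encyclopedia of Mathematics and its Applications 57, Cambridge University Press, Cambridge, 1995.

\bibitem[CR99]{CR}
P. M. Cohn, C. Reutenauer:
{\it On the construction of the free field},
Internat. J. Algebra Comput. 9 (1999) 307--323.

\bibitem[DM17]{DM}
H. Derksen, V. Makam:
{\it Polynomial degree bounds for matrix semi-invariants},
Adv. Math. 310 (2017) 44--63; \texttt{arXiv:1512.03393}.

\bibitem[HKV18]{HKV}
J. W. Helton, I. Klep, J. Vol\v{c}i\v{c}:
{\it Geometry of free loci and factorization of noncommutative polynomials},
Adv. Math. 331 (2018) 589--626.

\bibitem[IQS17]{IQS}
G. Ivanyos, Y. Qiao, K. V. Subrahmanyam:
{\it Non-commutative Edmonds' problem and matrix semi-invariants},
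Comput. Complexity 26 (2017) 717--763.

\bibitem[K-VV09]{KVV}
D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov:
{\it Singularities of rational functions and minimal factorizations: the noncommutative and the commutative setting},
Linear Algebra Appl. 430 (2009) 869--889.

\bibitem[K-VV12]{KVV1}
D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov:
{\it Noncommutative rational functions, their difference-differential calculus and realizations},
Multidimens. Syst. Signal Process. 23 (2012) 49--77.

\bibitem[PV21]{PV1}
M. Porat, V. Vinnikov:
{\it Realizations of non-commutative rational functions around a matrix centre, I: synthesis, minimal realizations and evaluation on stably finite algebras},
J. London Math. Soc. 104 (2021); \texttt{arXiv:1905.11304}.

\bibitem[PV23]{PV2}
M. Porat, V. Vinnikov:
{\it Realizations of non-commutative rational functions around a matrix centre, II: the lost-abbey conditions},
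Integral Equations Operator Theory 95 (2023); \texttt{arXiv:2009.08527}.

\bibitem[Ros70]{Ros}
H. H. Rosenbrock:
{\it State-space and multivariable theory},
Nelson, London, 1970.

\bibitem[Vol17]{Vol}
J. Vol\v{c}i\v{c}:
{\it On domains of noncommutative rational functions},
Linear Algebra Appl. 516 (2017) 69--81; \texttt{arXiv:1608.02594}.

\bibitem[Vol18]{Vol1}
J. Vol\v{c}i\v{c}:
{\it Matrix coefficient realization theory of noncommutative rational functions},
J. Algebra 499 (2018) 397--437; \texttt{arXiv:1505.07472}.

\end{thebibliography}
\end{document}
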